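\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Lim}{Lim}
\numberwithin{equation}{section}

\begin{document}

\title[Models via the Schwarz lemma]{Canonical models on strongly convex domains\\ via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Altavilla, Arosio and Guerini which semi-conjugate a holomorphic self-map of a bounded strongly convex domain, at an attracting or a repelling boundary fixed point, to a hyperbolic automorphism of a ball. The universal properties of the two models are included. The Schwarz lemma for affine functions and a geometric series take the place of the squeezing function, of Gromov hyperbolicity and of boundary normal forms.
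\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

A holomorphic self-map $f$ of the unit ball $\B^q\subset\C^q$ has a {\sl boundary regular fixed point} at $\zeta\in\partial\B^q$ when $f(z)\to\zeta$ as $z\to\zeta$ within Koranyi regions and the {\sl dilation}
$$\lambda_\zeta:=\liminf_{z\to\zeta}\frac{1-\|f(z)\|}{1-\|z\|}$$
is finite. The point is {\sl repelling} when $\lambda_\zeta>1$. In the absence of interior fixed points all orbits tend to one boundary regular fixed point $\xi$, the {\sl Denjoy--Wolff point}, and $f$ is {\sl hyperbolic} when $\lambda_\xi<1$.

The basic examples are best seen on the Siegel half-space $\HH^k:=\{(z_1,z')\in\C\times\C^{k-1}\colon \Im z_1>\|z'\|^2\}$, an unbounded realization of $\B^k$. They are the automorphisms
\begin{equation}\label{normal}
\tau(z_1,z')=\left(\frac{z_1}{\lambda},\frac{e^{i\theta_1}}{\sqrt\lambda}z'_1,\dots,\frac{e^{i\theta_{k-1}}}{\sqrt\lambda}z'_{k-1}\right),\qquad 0<\lambda\neq1,\quad \theta_j\in\R,
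\end{equation}
which have dilation $\lambda$ at $\infty$. Valiron \cite{Va} showed that they model the forward dynamics of every hyperbolic self-map of the disc, and Poggi-Corradini \cite{PC} that they model the backward dynamics at every repelling point. For the ball the corresponding results are due to Arosio, Bracci and Guerini \cite{ArBr,Ar,ArGu}, after work of Ostapyuk \cite{O} on isolated repelling points.

The Kobayashi distance $k_\Omega$ gives a meaning to all these notions on a strongly convex domain $\Omega$, see Section \ref{background}. Altavilla, Arosio and Guerini obtained the following two theorems \cite[Theorems 1.4, 1.5, 4.3 and 6.5]{AAG}, the second one for $C^4$ boundaries. The terminology on models is explained in Sections \ref{semimodels}, \ref{premodels} and \ref{mainback}.

\begin{teo}[Forward iteration]\label{forward}
Suppose that $\Omega\subset\C^q$ is a bounded strongly convex domain with $C^3$ boundary, and that $f\colon\Omega\to\Omega$ is holomorphic and hyperbolic, with Denjoy--Wolff point $\xi$. For some $1\le k\le q$ one can find an automorphism $\tau$ of $\HH^k$ as in \eqref{normal}, with $\lambda=\lambda_\xi$, and a holomorphic map $\ell\colon\Omega\to\HH^k$ satisfying
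$$\ell\circ f=\tau\circ\ell,$$
such that $(\HH^k,\ell,\tau)$ is a canonical Kobayashi hyperbolic semi-model for $f$.
\end{teo}

\begin{teo}[Backward iteration]\label{backward}
Suppose that $\Omega\subset\C^q$ is a bounded strongly convex domain with $C^3$ boundary, and that $\zeta$ is a boundary repelling fixed point of a holomorphic map $f\colon\Omega\to\Omega$. For some $1\le k\le q$ one can find an automorphism $\tau$ of $\HH^k$ as in \eqref{normal}, with $\lambda=\lambda_\zeta$, and a holomorphic map $\ell\colon\HH^k\to\Omega$ satisfying
$$f\circ\ell=\ell\circ\tau,$$
with the following properties. The pre-model $(\HH^k,\ell,\tau)$ is associated with $\zeta$, and every pre-model associated with $\zeta$ has exactly one morphism to it. The image of $\ell$ is the stable subset $\mathcal S(\zeta)$, and $\ell$ has $K$-limit $\zeta$ at $\infty$.
\end{teo}

Our purpose is to prove both theorems by elementary means. In \cite{AAG} the models are built by rescaling along an orbit, using the boundary behaviour of the squeezing function \cite{DGZ}. The hard part is to show that a backward orbit with bounded step converging to $\zeta$ exists and is unique up to bounded distance. Uniqueness is derived there from the Gromov hyperbolicity of $k_\Omega$ \cite{BaBo}. Existence takes Fefferman's normal form, Anders\'en--Lempert interpolation, uniform regularity of complex geodesics, localization of the Kobayashi metric, and a two-parameter family of stopping times. Later Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK} proved existence for non-expanding maps of proper geodesic Gromov hyperbolic spaces, through a theory of stable dilation and the four-point condition. Together with \cite{BaBo}, this already makes the $C^4$ assumption unnecessary.

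None of these tools is needed below. To produce the backward orbit, we start a forward orbit very close to $\zeta$ and stop it when it leaves a small Euclidean ball about $\zeta$. This is the stopping time of \cite{PC,O,AbRa}. In several variables it was used only for isolated repelling points, isolation serving to keep the exit points away from $\partial\Omega$. For this reason it was replaced by horospheres in \cite{ArGu,AAG,AFGK}. Our main observation is that the exit points always stay away from $\partial\Omega$. Inside the small ball the distance to the boundary grows geometrically along the orbit, by the definition of the dilation. Each step has Euclidean length at most a constant times the square root of that distance. So the length of the whole path is controlled by the distance from the exit point to $\partial\Omega$. The path runs from near the center of the ball to its exterior, and hence this distance cannot be small.

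The estimate on the steps is the Schwarz lemma for an affine function (Lemma \ref{schwarz}). The same lemma makes an explicit affine rescaling converge, and that rescaling serves both for the models and for uniqueness.

Several ingredients are adapted from earlier work, and are proved here in the form we need. Estimates like Lemma \ref{schwarz} appear in \cite{AS}, and the scaling method is that of Pinchuk and Frankel \cite{Pi,Fr}. Realizing a model as a holomorphic retract is the method of \cite{Ar,AAG}; Sections \ref{semimodels} and \ref{premodels} are a condensed version of it, and Section \ref{mainforw} follows \cite[Proposition 4.1]{AAG}. Geometric series were summed along a given backward orbit in \cite{O,AbRa} to place it in a Koranyi region, and Section \ref{uniqueness} uses that computation, together with an index shift from \cite[Lemma 2]{ArGu}. Besides the basic properties of the Kobayashi distance, we quote only the classical facts (B1), (B2) and (C1)--(C3) below. The last two are needed just to state the theorems.

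\section{Background}\label{background}

Complex manifolds are assumed connected, and Kobayashi distances are normalized by $k_\D(0,s)=\log\frac{1+s}{1-s}$. The letter $C$ denotes positive constants which may change from one occurrence to the next.

\subsection{The ball}
The {\sl divergence rate} of an automorphism $\tau$ of $\B^k$ is the number $c(\tau):=\lim_{m\to\infty}k_{\B^k}(x,\tau^m(x))/m$, which is independent of $x$. We use two standard facts.
\begin{itemize}
\item[(B1)] A holomorphic retract $Z$ of $\B^q$ is an affine slice \cite[Theorem 8.2.3]{Ru}. So it is biholomorphic to $\B^k$ for some $0\le k\le q$, and, as for any retract, $k_Z$ is the restriction of $k_{\B^q}$.
\item[(B2)] If $\tau\in{\rm Aut}(\B^k)$ and $c(\tau)=|\log\lambda|>0$, then $k\geq1$ and $\tau$ is conjugate to a map of the form \eqref{normal} with this $\lambda$.
\end{itemize}
Fact (B2) is read off the classification of automorphisms (see \cite[Section 2.2]{Ab} and \cite{ArBr}). Elliptic and parabolic ones have rate $0$, the map \eqref{normal} has rate $|\log\lambda|$, and conjugation by $(z_1,z')\mapsto(-1/z_1,z'/z_1)$ exchanges $\lambda$ and $1/\lambda$.

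A sequence in $\HH^k$ tends to $\infty$ within a Koranyi region exactly when its first coordinate tends to $\infty$ and it lies in a set of the form
\begin{equation}\label{siegelkor}
\{z\in\HH^k\colon |z_1|\le M(\Im z_1-\|z'\|^2)\}.
\end{equation}

\subsection{Strongly convex domains}
From now on $\Omega\subset\C^q$ is a bounded convex domain with $C^3$ boundary which is {\sl strongly convex}, that is, the real Hessian of a defining function is positive definite on each tangent space of $\partial\Omega$. The map $f\colon\Omega\to\Omega$ is holomorphic. Fix a pole $p\in\Omega$, translate it to the origin, and put
$$u(z):=k_\Omega(p,z).$$
\begin{itemize}
\item[(C1)] The distance $k_\Omega(z,w)$ is the infimum of $k_\D(0,s)$ over all $s\in[0,1)$ and all holomorphic $\phi\colon\D\to\Omega$ with $\phi(0)=z$, $\phi(s)=w$ (\cite{Le}; see also \cite[Section 2.3]{Ab}).
\item[(C2)] For $\zeta\in\partial\Omega$ and $z\in\Omega$ the limit $b_\zeta(z):=\lim_{w\to\zeta}[k_\Omega(z,w)-u(w)]$ exists \cite[Theorem 2.6.47]{Ab}.
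\end{itemize}
By the triangle inequality $b_\zeta$ is $1$-Lipschitz for $k_\Omega$, and $b_\zeta\ge-u$.

\begin{definition}
The {\sl Koranyi regions} at $\zeta\in\partial\Omega$ are the sets $\{b_\zeta+u<2\log M\}$, $M>1$. A {\sl $K$-limit} at $\zeta$ is a common limit within all of them. The {\sl dilation} of $f$ at $\zeta$ is given by
\begin{equation}\label{dilation}
\log\lambda_\zeta:=\liminf_{z\to\zeta}\,[u(z)-u(f(z))].
\end{equation}
We call $\zeta$ a {\sl boundary regular fixed point} when $\lambda_\zeta<\infty$ and $f$ has $K$-limit $\zeta$ at $\zeta$, and a {\sl boundary repelling fixed point} when in addition $\lambda_\zeta>1$.
\end{definition}

\begin{itemize}
\item[(C3)] If $f$ fixes no point of $\Omega$, all its orbits converge to one boundary regular fixed point $\xi$, and $\lambda_\xi\le1$ (\cite{Ab2}; see also \cite{AbRa}).
\end{itemize}
As in the ball, $\xi$ is the {\sl Denjoy--Wolff point}, and such a map is {\sl hyperbolic} when $\lambda_\xi<1$.

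\begin{remark}
Outside (C2) and (C3) we only use two derivatives of $\partial\Omega$. These two facts are also known for $C^2$ boundaries \cite{AFGG,AbRa}, so the proofs cover that case too.
\end{remark}

Let $\mu$ be the Minkowski functional of $\Omega$ and set $\delta:=1-\mu^2$. Then $\Omega=\{\delta>0\}$, and on $\Omega$ the function $\delta$ is comparable to the Euclidean distance to $\partial\Omega$. Write $d\delta_z=\Re L_z$, with $L_z\colon\C^q\to\C$ complex linear. Away from the origin the real Hessian of $\mu^2$ is continuous, homogeneous of degree $0$ and, by strong convexity, positive definite. Hence $z\mapsto L_z$ is Lipschitz, and for some $c>0$
\begin{equation}\label{concave}
\delta(w)+c\|w-z\|^2\le\delta(z)+\Re L_z(w-z),\qquad z,w\in\C^q.
\end{equation}
For $z,w\in\overline\Omega$ we set
$$N_z(w):=\|w-z\|^2+|L_z(w-z)|.$$

\begin{lemma}\label{schwarz}
For all $z,w\in\Omega$,
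$$\delta(w)\le e^{k_\Omega(z,w)}\delta(z)\qquad\text{and}\qquad N_z(w)\le Ce^{k_\Omega(z,w)}\delta(z).$$
In particular, if $z_n\to\zeta\in\partial\Omega$ and $k_\Omega(z_n,w_n)$ is bounded, then $w_n\to\zeta$.
\end{lemma}
\begin{proof}
By \eqref{concave} the affine function $P(w):=\delta(z)+L_z(w-z)$ maps $\Omega$ to the right half-plane, and $P(z)=\delta(z)$. The Poincar\'e metric $|d\omega|/\Re\omega$ of the half-plane is at least $|d\omega|/|\omega|$, so $|P(w)|\le e^{k_\Omega(z,w)}\delta(z)$. Both inequalities follow from this and \eqref{concave}.
\end{proof}

Choose $r_0>0$ such that $\Omega$ contains a ball of radius $r_0$ tangent to $\partial\Omega$ at any given point. If $\nu_\zeta$ is the inner unit normal at $\zeta$, we parametrize the normal segment by
$$\gamma_\zeta(t):=\zeta+r_0e^{-t}\nu_\zeta,\qquad t\ge0.$$

\begin{lemma}\label{ray}
For all $\zeta\in\partial\Omega$, $w\in\Omega$ and $s,t\ge0$,
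\begin{enumerate}
\item $k_\Omega(\gamma_\zeta(s),\gamma_\zeta(t))\le|t-s|+\log2$,
\item $|u(w)+\log\delta(w)|\le C$ and $|u(\gamma_\zeta(t))-t|\le C$,
\item $b_\zeta(\gamma_\zeta(t))\le-t+C$ and $N_\zeta(w)\le Ce^{b_\zeta(w)}$.
\end{enumerate}
In particular the sublevel sets of $u$ are relatively compact in $\Omega$, and $\gamma_\zeta$ lies in a Koranyi region.
\end{lemma}
\begin{proof}
The disc $\omega\mapsto\zeta+r_0(1-\omega)\nu_\zeta$ lies in $\Omega$ and sends $1-e^{-t}$ to $\gamma_\zeta(t)$. Since $k_\D(0,1-e^{-t})=t+\log(2-e^{-t})$, we get (1).

The points $\gamma_\zeta(0)$ form a compact subset of $\Omega$, so (1) gives $u(\gamma_\zeta(t))\le t+C$. Every point near $\partial\Omega$ has the form $\gamma_\zeta(t)$, and $\delta(\gamma_\zeta(t))$ is comparable to $e^{-t}$. Hence $u\le-\log\delta+C$. Lemma \ref{schwarz} gives $1=\delta(p)\le e^u\delta$, and (2) follows.

For the first part of (3), compute the limit in (C2) along $\gamma_\zeta$, using (1) and (2). For the second, let $z\to\zeta$ in the inequality $N_z(w)\le Ce^{k_\Omega(z,w)-u(z)}$, which comes from Lemma \ref{schwarz} and (2).
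\end{proof}

Abate's version of Julia's lemma \cite{Ab} follows at once.

\begin{lemma}\label{julia}
At a boundary regular fixed point $\zeta$ one has $b_\zeta\circ f\le b_\zeta+\log\lambda_\zeta$.
\end{lemma}
\begin{proof}
Take $w_n\to\zeta$ realizing \eqref{dilation}. Then $u(f(w_n))\to\infty$, so we may assume that $f(w_n)\to\eta\in\partial\Omega$. From $k_\Omega(f(z),f(w_n))\le k_\Omega(z,w_n)$ we get $b_\eta\circ f\le b_\zeta+\log\lambda_\zeta$. By Lemma \ref{ray}(3) this forces $f(\gamma_\zeta(t))\to\eta$ as $t\to\infty$. Hence $\eta$ is the $K$-limit of $f$ at $\zeta$, which is $\zeta$.
\end{proof}

\subsection{Rescaling}
To avoid repeated extractions of subsequences, we fix a non-principal ultrafilter on $\N$ and write $\Lim$ for limits along it, always in the index $n$. ``Almost all $n$'' means all $n$ in some member of the ultrafilter. Montel's theorem takes the following form. Let $Q$ be a complex manifold and $X\subset\C^q$ a domain. Suppose that on each relatively compact open subset of $Q$ almost all the maps $g_n$ are defined and holomorphic, with values in one compact subset of $X$. Then $\Lim g_n$ exists uniformly on compact subsets and is a holomorphic map $Q\to X$.

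\begin{prop}\label{scaling}
Let $(z_n)$ be a sequence in $\Omega$ converging to $\zeta\in\partial\Omega$. There are a domain $D\subset\C^q$ biholomorphic to $\B^q$, a point $o\in D$ and, for large $n$, invertible complex affine maps $A_n$ with $A_n(z_n)=o$, such that $A_n(\Omega)$ eventually contains any compact subset of $D$ and the following hold.
\begin{itemize}
\item[(a)] If $w_n\in\Omega$ satisfy $N_{z_n}(w_n)\le C\delta(z_n)$ and $\delta(z_n)\le C\delta(w_n)$, then $k_\Omega(z_n,w_n)$ is bounded.
\item[(b)] If $g_n\colon Q\to\Omega$ are holomorphic and $\Lim k_\Omega(z_n,g_n(y))<\infty$ for some $y\in Q$, then $\Lim A_n\circ g_n$ is a holomorphic map $Q\to D$.
\item[(c)] If $X$ is $\Omega$ or $D$, and $g_n\colon\Omega\to X$ are holomorphic with $g_n(z_n)$ independent of $n$, then $\Lim g_n\circ A_n^{-1}$ is a holomorphic map $D\to X$.
\item[(d)] If $v_n,w_n\in\Omega$, $\Lim A_n(v_n)=x\in D$ and $\Lim A_n(w_n)=y\in D$, then $\Lim k_\Omega(v_n,w_n)=k_D(x,y)$. In particular
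\begin{equation}\label{close}
\Lim k_\Omega(v_n,A_n^{-1}(x))=0.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
Take linear coordinates $w=(w_1,w')$ in which $L_\zeta(w)=w_1$. With $\delta_n:=\delta(z_n)$, define
$$A_n(w):=\left(1+\frac{L_{z_n}(w-z_n)}{\delta_n},\ \frac{w'-z_n'}{\sqrt{\delta_n}}\right),\qquad o:=(1,0).$$
Since $L_{z_n}\to L_\zeta$, these maps are eventually invertible, and $(A_n^{-1}(x)-z_n)/\sqrt{\delta_n}\to(0,x')$ uniformly for bounded $x$. Taylor's formula at $z_n$ then gives
\begin{equation}\label{taylor}
\delta(A_n^{-1}(x))/\delta_n\longrightarrow\delta_\infty(x):=\Re x_1-H(x')
\end{equation}
uniformly on bounded sets, where $H$ is a positive definite real quadratic form. Let $D:=\{\delta_\infty>0\}$. The Hermitian part $\frac12(H(x')+H(ix'))$ of $H$ is positive definite, so $H(x')=\|Tx'\|^2+\Re G(x')$ with $T$ complex linear and invertible and $G$ a holomorphic quadratic form. Thus $x\mapsto(i(x_1-G(x')),Tx')$ maps $D$ biholomorphically onto $\HH^q$.

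By \eqref{taylor}, a subdomain $D'\subset\subset D$ lies in $A_n(\Omega)$ for large $n$, and then
\begin{equation}\label{inner}
k_\Omega(A_n^{-1}(x),A_n^{-1}(y))\le k_{D'}(x,y),\qquad x,y\in D'.
\end{equation}
Kobayashi balls of $\Omega$ and of $D$ are relatively compact, so (c) follows from \eqref{inner} and Montel's theorem.

Next fix $M\geq 1$ and consider the sets
$$W_n(M):=\{w\in\Omega\colon N_{z_n}(w)\le M\delta_n,\ \delta(w)\ge\delta_n/M\}.$$
Their images under $A_n$ are uniformly bounded, and by \eqref{taylor} eventually lie in $\{\delta_\infty\ge1/(2M)\}$. So they eventually lie in one compact subset of $D$. With \eqref{inner} this proves (a). It also proves (b): on a compact subset of $Q$ the functions $k_\Omega(z_n,g_n(\cdot))$ have a common bound for almost all $n$, and by Lemma \ref{schwarz} the Kobayashi ball of given radius about $z_n$ lies in $W_n(M)$ for some $M$ independent of $n$.

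In (d), the inequality $\le$ follows from \eqref{inner} when $D'$ exhausts $D\cong\B^q$ through concentric balls. For the same reason $\Lim k_\Omega(z_n,v_n)<\infty$. By (C1) there are discs $\phi_n\colon\D\to\Omega$ with $\phi_n(0)=v_n$, $\phi_n(s_n)=w_n$ and $k_\D(0,s_n)\le k_\Omega(v_n,w_n)+1/n$. Then $s:=\Lim s_n<1$, and by (b) the map $\Lim A_n\circ\phi_n$ is a disc in $D$ sending $0$ to $x$ and $s$ to $y$. This gives the inequality $\ge$.
\end{proof}

\part{Forward iteration}

\section{Canonical Kobayashi hyperbolic semi-models}\label{semimodels}

\begin{definition}
A {\sl semi-model} $(\Lambda,h,\varphi)$ for $f$ consists of a complex manifold $\Lambda$, a holomorphic map $h\colon\Omega\to\Lambda$ and an automorphism $\varphi$ of $\Lambda$, subject to $h\circ f=\varphi\circ h$ and $\Lambda=\bigcup_{m\ge0}\varphi^{-m}(h(\Omega))$. A {\sl morphism} from $(Z,\ell,\tau)$ to $(\Lambda,h,\varphi)$ is a holomorphic map $\eta\colon Z\to\Lambda$ with $\eta\circ\ell=h$ and $\eta\circ\tau=\varphi\circ\eta$. A semi-model $(Z,\ell,\tau)$ is {\sl canonical Kobayashi hyperbolic} if $Z$ is Kobayashi hyperbolic and there is exactly one morphism from it to each semi-model $(\Lambda,h,\varphi)$ with $\Lambda$ Kobayashi hyperbolic.
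\end{definition}

\begin{teo}\label{semi}
Suppose that an orbit $z_n=f^n(z_0)$ converges to a point of $\partial\Omega$. Then $f$ has a canonical Kobayashi hyperbolic semi-model $(Z,\ell,\tau)$ with $Z$ biholomorphic to $\B^k$, $0\le k\le q$, and
\begin{equation}\label{forwdist}
k_Z(\ell(z),\ell(w))=\lim_{n\to\infty}k_\Omega(f^n(z),f^n(w)),\qquad z,w\in\Omega.
\end{equation}
\end{teo}
\begin{proof}
Apply Proposition \ref{scaling} to $(z_n)$. By (b) and (c) we may define holomorphic maps
$$\alpha_m:=\Lim A_n\circ f^{n-m}\colon\Omega\to D,\qquad R:=\Lim\alpha_n\circ A_n^{-1}\colon D\to D,$$
since $f^{n-m}(z_m)=z_n$ and $\alpha_n(z_n)=o$.

Call a sequence of holomorphic maps $g_m\colon\Omega\to Q$ into a Kobayashi hyperbolic manifold {\sl compatible} if $g_{m+1}\circ f=g_m$ for all $m\geq0$. The sequence $(\alpha_m)$ is an example. For a compatible sequence $g_m(z)=g_n(f^{n-m}(z))$, so \eqref{close} with $v_n=f^{n-m}(z)$ yields
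\begin{equation}\label{key}
\Lim\,(g_n\circ A_n^{-1})(\alpha_m(z))=g_m(z).
\end{equation}

Taking $g_m=\alpha_m$ we find $R\circ\alpha_m=\alpha_m$ for all $m$. Hence $R\circ\alpha_n\circ A_n^{-1}=\alpha_n\circ A_n^{-1}$, and in the limit $R\circ R=R$. By (B1), the retract $Z:=R(D)$ is biholomorphic to a ball. It contains every $\alpha_m(\Omega)$, and in fact
\begin{equation}\label{union}
Z=\bigcup_{m\ge0}\alpha_m(\Omega).
\end{equation}
Indeed, on a closed coordinate ball of $Z$ centered at a point $x$, the $Z$-valued maps $\alpha_n\circ A_n^{-1}$ come arbitrarily close to the identity. By Brouwer's theorem one of them takes the value $x$.

Now let $(g_m)$ be compatible. By \eqref{key} and \eqref{union} the limit $\Gamma:=\Lim g_n\circ A_n^{-1}$ exists pointwise on $Z$, and it is the only map $Z\to Q$ with
\begin{equation}\label{factor}
\Gamma\circ\alpha_m=g_m,\qquad m\ge0.
\end{equation}
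By \eqref{inner} the maps $g_n\circ A_n^{-1}$ are locally equicontinuous with respect to $k_Q$. So the convergence is locally uniform and $\Gamma$ is holomorphic.

Apply this to the compatible sequences $(\alpha_m\circ f)$ and $(\alpha_{m+1})$. We obtain holomorphic self-maps $\tau,\sigma$ of $Z$ with $\tau\circ\alpha_m=\alpha_m\circ f$ and $\sigma\circ\alpha_m=\alpha_{m+1}$. Both $\tau\circ\sigma$ and $\sigma\circ\tau$ are the identity on each $\alpha_m(\Omega)$, so $\sigma=\tau^{-1}$. With $\ell:=\alpha_0$ we have $\alpha_m=\tau^{-m}\circ\ell$, and $(Z,\ell,\tau)$ is a semi-model by \eqref{union}.

Let $(\Lambda,h,\varphi)$ be a semi-model with $\Lambda$ Kobayashi hyperbolic. The sequence $g_m:=\varphi^{-m}\circ h$ is compatible, and any morphism must solve \eqref{factor}. Conversely the solution $\Gamma$ is a morphism, because $\Gamma\circ\ell=h$ and $\Gamma\circ\tau\circ\alpha_m=g_m\circ f=\varphi\circ\Gamma\circ\alpha_m$. Finally, \eqref{forwdist} is Proposition \ref{scaling}(d), the sequence on the right being monotone.
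\end{proof}

\section{Main result on strongly convex domains}\label{mainforw}

\begin{proof}[Proof of Theorem \ref{forward}]
The orbit $z_n:=f^n(p)$ converges to $\xi$. Let $(Z,\ell,\tau)$ be given by Theorem \ref{semi}, and put $x:=\ell(p)$ and $a:=-\log\lambda_\xi>0$. By Lemma \ref{julia},
$$ma\le b_\xi(z_n)-b_\xi(z_{n+m})\le k_\Omega(z_n,z_{n+m})\le u(z_m).$$
Letting $n\to\infty$ and using \eqref{forwdist}, we get $ma\le k_Z(x,\tau^m(x))\le u(z_m)$. By \eqref{dilation} we have $\limsup_m[u(z_{m+1})-u(z_m)]\le a$, hence $\limsup_m u(z_m)/m\le a$. Therefore $c(\tau)=a$, and (B2) gives the conclusion.
\end{proof}

\part{Backward iteration}

\section{Canonical pre-models}\label{premodels}

\begin{definition}
A {\sl backward orbit} is a sequence $(z_n)_{n\ge0}$ in $\Omega$ with $f(z_{n+1})=z_n$. Its {\sl step} is $\sup_nk_\Omega(z_n,z_{n+1})$. Its {\sl class} $[z_n]$ consists of the backward orbits $(w_n)$ with $\sup_nk_\Omega(z_n,w_n)<\infty$.

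A {\sl pre-model} $(\Lambda,h,\varphi)$ for $f$ consists of a complex manifold $\Lambda$, a holomorphic map $h\colon\Lambda\to\Omega$ and an automorphism $\varphi$ of $\Lambda$, subject to $f\circ h=h\circ\varphi$. A {\sl morphism} from $(\Lambda,h,\varphi)$ to $(Z,\ell,\tau)$ is a holomorphic map $\eta\colon\Lambda\to Z$ with $\ell\circ\eta=h$ and $\tau\circ\eta=\eta\circ\varphi$. The backward orbits $(h(\varphi^{-n}(x)))$, $x\in\Lambda$, have bounded step and all lie in one class, because $h$ does not increase Kobayashi pseudodistances. The pre-model is said to be {\sl associated} with that class.
\end{definition}

\begin{teo}\label{pre}
Suppose that a backward orbit $(z_n)$ with bounded step converges to a point of $\partial\Omega$. Then $f$ has a pre-model $(Z,\ell,\tau)$ with $Z$ biholomorphic to $\B^k$, $0\le k\le q$, such that
\begin{enumerate}
\item $x\mapsto(\ell(\tau^{-n}(x)))_{n\geq0}$ is a bijection from $Z$ onto $[z_n]$,
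\item $k_Z(x,y)=\lim_{n\to\infty}k_\Omega(\ell(\tau^{-n}(x)),\ell(\tau^{-n}(y)))$ for all $x,y\in Z$,
\item every pre-model associated with $[z_n]$ has exactly one morphism to $(Z,\ell,\tau)$.
\end{enumerate}
\end{teo}
\begin{proof}
Write $\mathcal O:=[z_n]$, and call a map from a complex manifold to $\mathcal O\subset\Omega^\N$ holomorphic when all its components are. Apply Proposition \ref{scaling} to $(z_n)$. By (b), the formula
$$\beta((w_n)):=\Lim A_n(w_n)$$
defines a map $\beta\colon\mathcal O\to D$, and $\beta\circ g$ is holomorphic for every holomorphic $g\colon Q\to\mathcal O$. By (c), we have holomorphic maps
$$\alpha_m:=\Lim f^{n-m}\circ A_n^{-1}\colon D\to\Omega.$$
They satisfy $f\circ\alpha_{m+1}=\alpha_m$ and $\alpha_m(o)=z_m$, so $k_\Omega(\alpha_m(x),z_m)\le k_D(x,o)$. Thus $\alpha:=(\alpha_m)$ is a holomorphic map $D\to\mathcal O$.

If $x=\beta((w_n))$, then
$$k_\Omega(f^{n-m}(A_n^{-1}(x)),w_m)\le k_\Omega(A_n^{-1}(x),w_n),$$
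and \eqref{close} gives $\alpha_m(x)=w_m$. In other words $\alpha\circ\beta={\sf id}_{\mathcal O}$. Hence $\beta\circ\alpha$ is a holomorphic retraction of $D$ onto $Z:=\beta(\mathcal O)$, and $\alpha\colon Z\to\mathcal O$ is a bijection with inverse $\beta$. By (B1), $Z$ is biholomorphic to a ball.

Since $(z_n)$ has bounded step, $F((w_n)):=(f(w_n))$ is a bijection of $\mathcal O$, with inverse $(w_n)\mapsto(w_{n+1})$. Both maps $\beta\circ F^{\pm1}\circ\alpha$ are holomorphic, so $\tau:=\beta\circ F\circ\alpha|_Z$ is an automorphism of $Z$. Put $\ell:=\alpha_0|_Z$. The identity $\alpha\circ\tau=F\circ\alpha$ gives $\ell\circ\tau=f\circ\ell$ and $\ell\circ\tau^{-m}=\alpha_m|_Z$. This proves (1). Point (2) is Proposition \ref{scaling}(d), the sequence on the right being monotone.

Let $(\Lambda,h,\varphi)$ be associated with $\mathcal O$. The map $g:=(h\circ\varphi^{-m})_{m\ge0}\colon\Lambda\to\mathcal O$ is holomorphic, and $F\circ g=g\circ\varphi$. So $\beta\circ g$ is a morphism. Any morphism $\eta$ satisfies $\alpha\circ\eta=g$, and therefore equals $\beta\circ g$.
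\end{proof}

\section{Main result on strongly convex domains}\label{mainback}

For the rest of the paper $\zeta$ is a boundary repelling fixed point of $f$. We write $\lambda:=\lambda_\zeta$, $a:=\log\lambda>0$, $b:=b_\zeta$ and $\gamma:=\gamma_\zeta$.

\begin{definition}
A point $z_0$ belongs to the {\sl stable subset} $\mathcal S(\zeta)$ when it extends to a backward orbit $(z_n)$ with bounded step converging to $\zeta$. A pre-model $(\Lambda,h,\varphi)$ is {\sl associated with $\zeta$} when $h(\varphi^{-n}(x))\to\zeta$ for some $x\in\Lambda$, or equivalently for all of them.
\end{definition}

The next two results are proved in Sections \ref{uniqueness} and \ref{existence}.

\begin{teo}[Uniqueness of backward orbits]\label{uniq}
If the backward orbits $(z_n)$ and $(y_n)$ have bounded step and converge to $\zeta$, then the sequences $k_\Omega(z_n,\gamma(u(z_n)))$ and $k_\Omega(z_n,y_n)$ are bounded.
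\end{teo}

\begin{teo}[Existence of backward orbits]\label{exist}
Some backward orbit with bounded step converges to $\zeta$.
\end{teo}

\begin{proof}[Proof of Theorem \ref{backward}]
Take $(z_n)$ from Theorem \ref{exist} and $(Z,\ell,\tau)$ from Theorem \ref{pre}. By Theorem \ref{uniq} and Lemma \ref{schwarz}, the class $[z_n]$ is the set of all backward orbits with bounded step converging to $\zeta$. So a pre-model is associated with $\zeta$ exactly when it is associated with $[z_n]$. The universal property and the equality $\ell(Z)=\mathcal S(\zeta)$ thus follow from Theorem \ref{pre}.

We compute $c(\tau)$. Let $t_n:=u(z_n)$. As $z_n$ stays at bounded distance from $\gamma(t_n)$, Lemma \ref{ray} gives
$$-t_n\le b(z_n)\le-t_n+C,\qquad |t_{n+m}-t_n|\le k_\Omega(z_n,z_{n+m})\le|t_{n+m}-t_n|+C.$$
Lemma \ref{julia} gives $b(z_n)\le b(z_{n+m})+ma$, hence $t_{n+m}-t_n\le ma+C$. On the other hand $\liminf_n(t_{n+m}-t_n)\ge ma$ by \eqref{dilation}. If $x\in Z$ corresponds to $(z_n)$, Theorem \ref{pre}(2) now yields
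$$ma\le k_Z(x,\tau^{-m}(x))\le ma+C,\qquad m\ge1.$$
So $c(\tau)=\log\lambda$. By (B2) we may assume that $Z=\HH^k$ with $k\ge1$, and that $\tau$ has the form \eqref{normal}.

Finally, let $x_j\to\infty$ within a region \eqref{siegelkor}. This region is $\tau$-invariant, and its intersection with $\{1\le|z_1|\le\lambda\}$ is compact in $\HH^k$. So there are integers $m_j\to+\infty$ such that the points $\tau^{m_j}(x_j)$ stay in a compact set. Then
$$k_\Omega(\ell(x_j),z_{m_j})\le k_Z(x_j,\tau^{-m_j}(x))=k_Z(\tau^{m_j}(x_j),x)\le C,$$
and $\ell(x_j)\to\zeta$ by Lemma \ref{schwarz}.
\end{proof}

\begin{remark}
By Theorem \ref{pre}(2), the backward orbit $(\ell(i\lambda^n,0))$ has step exactly $\log\lambda$. So \cite[Theorem 6.4]{AAG}, which is used there to build the model, comes out here as a consequence of it.
\end{remark}

\section{Uniqueness of backward orbits}\label{uniqueness}

We begin with two lemmas which are also used in the next section.

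\begin{lemma}\label{nearray}
Let $0\le t_n\to\infty$, and let $w_n\in\Omega$ satisfy $u(w_n)\le t_n+C$ and $N_\zeta(w_n)\le Ce^{-t_n}$. Then $k_\Omega(w_n,\gamma(t_n))$ is bounded.
\end{lemma}
\begin{proof}
The function $N_z(w)$ is Lipschitz on $\overline\Omega\times\overline\Omega$, and $\|\gamma(t_n)-\zeta\|=r_0e^{-t_n}$. Hence $N_{\gamma(t_n)}(w_n)\le Ce^{-t_n}$. By Lemma \ref{ray}(2), $\delta(\gamma(t_n))$ is comparable to $e^{-t_n}$, and $e^{-t_n}\le C\delta(w_n)$. Apply Proposition \ref{scaling}(a) to the sequence $(\gamma(t_n))$.
\end{proof}

By \eqref{dilation} we can fix $r>0$ such that
\begin{equation}\label{drift}
u(f(z))\le u(z)-a/2\qquad\text{for all }z\in U:=\{z\in\Omega\colon\|z-\zeta\|<r\}.
\end{equation}

\begin{lemma}\label{chain}
For each $S>0$ there is a constant $C_S$ with the following property. Let $y_0,y_1,\dots$ be a finite or infinite sequence in $\Omega$ such that $y_j\in U$, $f(y_j)=y_{j-1}$ and $k_\Omega(y_j,y_{j-1})\le S$ whenever $j\ge1$. Then for $i\ge j\ge0$
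$$u(y_i)\ge u(y_j)+(i-j)a/2\qquad\text{and}\qquad\|y_i-y_j\|\le C_S\,e^{-u(y_j)/2}.$$
\end{lemma}
\begin{proof}
The first inequality is \eqref{drift}, iterated. Combining it with Lemmas \ref{schwarz} and \ref{ray}(2), we get for $l\ge j$
$$\|y_{l+1}-y_l\|\le Ce^{S/2}e^{-u(y_l)/2}\le Ce^{S/2}e^{-u(y_j)/2}e^{-(l-j)a/4}.$$
Summing over $j\le l<i$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Put $t_n:=u(z_n)$. For the first assertion we may discard finitely many terms and assume that $(z_n)$ lies in $U$. Letting $i\to\infty$ in Lemma \ref{chain}, we get $\|z_n-\zeta\|\le Ce^{-t_n/2}$. Since $z\mapsto L_z$ is Lipschitz, Lemmas \ref{schwarz} and \ref{ray}(2) give
$$|L_\zeta(z_{l+1}-z_l)|\le|L_{z_l}(z_{l+1}-z_l)|+C\|z_l-\zeta\|\,\|z_{l+1}-z_l\|\le Ce^{-t_l}.$$
We sum over $l\ge n$, using $t_l\ge t_n+(l-n)a/2$, and find $|L_\zeta(z_n-\zeta)|\le Ce^{-t_n}$. Thus $N_\zeta(z_n)\le Ce^{-t_n}$, and $k_\Omega(z_n,\gamma(t_n))$ is bounded by Lemma \ref{nearray}.

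The same holds for $(y_n)$. The numbers $u(y_j)$ tend to $\infty$ with bounded increments, so for each $n$ there is $j=j(n)$ with $|u(y_j)-t_n|\le C$. By Lemma \ref{ray}(1) we get $k_\Omega(z_n,y_j)\le C$. Applying $f^{\min\{n,j\}}$, we obtain $k_\Omega(z_0,y_{j-n})\le C$ if $j\geq n$, and $k_\Omega(z_{n-j},y_0)\le C$ otherwise. Both orbits tend to the boundary, so $|j(n)-n|$ is bounded. As $(y_n)$ has bounded step, $k_\Omega(z_n,y_n)$ is bounded too.
\end{proof}

\section{Existence of backward orbits}\label{existence}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $w_n:=\gamma(n)$. By Lemmas \ref{ray} and \ref{julia},
$$N_\zeta(f(w_n))\le Ce^{b(f(w_n))}\le Ce^{-n},\qquad u(f(w_n))\le u(f(p))+u(w_n)\le n+C.$$
Lemma \ref{nearray} then provides $S>0$ with $k_\Omega(w_n,f(w_n))\le S$ for all $n$. Consequently all the steps of the forward orbit of $w_n$ are at most $S$.

Consider $n$ so large that $\|w_n-\zeta\|<r/2$. Since $u\ge0$, by \eqref{drift} the orbit of $w_n$ cannot remain in $U$. Let $m_n\geq1$ be the first time at which it is outside $U$, and number its points backwards from that time:
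$$y^n_j:=f^{m_n-j}(w_n),\qquad0\le j\le m_n.$$
Lemma \ref{chain} applies to this sequence, and gives
\begin{equation}\label{length}
\|w_n-y_j^n\|\le C_S\,e^{-u(y^n_j)/2}\le C_S\,e^{-ja/4}.
\end{equation}
For $j=0$ the left-hand side is at least $r/2$, because $y^n_0\notin U$. Hence
$$u(y_0^n)\le M:=2\log(2C_S/r),\qquad\text{and so}\qquad u(y^n_j)\le M+jS.$$
Taking $j=m_n$ and recalling that $u(w_n)\to\infty$, we see that $m_n\to\infty$. So for each $j$ the points $y_j^n$ are defined for large $n$ and stay in a compact subset of $\Omega$. Their limits $z_j:=\Lim y^n_j$ form a backward orbit with step at most $S$. By \eqref{length} we have $\|z_j-\zeta\|\le C_S\,e^{-ja/4}$, and hence $z_j\to\zeta$.
\end{proof}

\end{document}
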